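\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pa}{\mathcal P}
\newcommand{\La}{\mathcal L}
\newcommand{\Ea}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Aa}{\mathcal A}
\newcommand{\hm}{\hat\mu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\law}{law}

\title{A short proof of the first order asymptotics of a matrix integral\\ with a positive character expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guionnet and Ma\"{\i}da proved that the free energy of a cut-off dually weighted graph model converges, obtained a large deviation principle for its spectral measure, and described the minimizers of the rate function. We give a shorter proof. The first two results are obtained without the Guionnet--Zeitouni theorem: the limit of the spherical integrals comes from coupling two Dyson Brownian motions of different sizes, and the sum over Young shapes is replaced by its largest term. The equations for the minimizers follow from convexity and a change of variables in Matytsin's action, under fewer assumptions than before.
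\end{abstract}

\noindent{\it Keywords:} Random matrices, large deviations, spherical integrals, Schur polynomials.

\noindent{\it Mathematics Subject Classification:} 60F10, 60B20, 46L54.

\section{Introduction}

Matrix integrals are generating functions for maps, and their behaviour in large dimension singles out the planar ones. For one matrix this is a problem about a Coulomb gas \cite{BG}. When several matrices interact, the eigenvectors have to be integrated out as well. The basic example is the spherical integral, whose logarithm we normalize as
\[
J_N(a,b)=\frac1{N^2}\log\int\exp\Big(N\sum_{i,j}a_ib_j|U_{ij}|^2\Big)\,dU,\qquad a,b\in\R^N,
\]
where $dU$ is the Haar probability on the unitary group. Its limit $I$ was predicted by Matytsin \cite{Ma}, established by Guionnet and Zeitouni \cite{GZ} through large deviations for the paths of Dyson Brownian motion, and studied further by Guionnet \cite{G}. Character expansion \cite{IZ,KSW} formally reduces other interactions to this one. Guionnet and Ma\"{\i}da \cite{GM} made the reduction rigorous for the integral over $N\times N$ Hermitian matrices
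\begin{equation}\label{Z}
Z_N(\Phi)=\int e^{-\frac N2\tr M^2}\det\big(1-B_N\otimes\Phi(M)A_N\big)^{-1}\,dM .
\end{equation}
We work under their assumptions (Hypotheses 2.1 and 4.2 of \cite{GM}).

\begin{hyp}\label{hyp}
For some $\epsilon>0$, the Hermitian matrices $A_N,B_N$ have spectra in $[\epsilon,1]$, and their spectral measures converge to $\mu_A,\mu_B$. The function $\Phi:\R\to\R$ is continuous, and $\epsilon\le\Phi\le\|\Phi\|_\infty<1$.
\end{hyp}

Spaces $\Pa(\cdot)$ of probability measures carry the weak topology. We write $\mu(f)=\int f\,d\mu$, $f\sharp\mu$ for an image measure, $W$ for the Wasserstein distance of order one, and $\hm_X$ for the empirical measure of the eigenvalues of a matrix, or of the coordinates of a vector. Put
\[
P_\mu(x)=\int\log|x-y|\,d\mu(y),\quad \Sigma(\mu)=\mu(P_\mu),\quad
k(x,y)=\log\frac{\log x-\log y}{x-y},\quad S(\mu)=\iint k\,d\mu\,d\mu .
\]
The kernel $k$ extends continuously to $[\epsilon,1]^2$, so $S$ is continuous on $\Pa([\epsilon,1])$. Let $\La$ be the set of measures in $\Pa(\R_+)$ with density at most one. Set
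\[
r=-\log\|\Phi\|_\infty,\quad \Psi=e^r\Phi,\quad\psi=\log\Psi,\quad\alpha_1=\log\sharp\mu_A,\quad\alpha_2=\log\sharp\mu_B .
\]
For $\nu\in\La$ and $\mu\in\Pa(\R)$ with $\nu(x)+\mu(x^2)<\infty$, let
\[
\Ea(\nu,\mu)=r\nu(x)-\Sigma(\nu)-I(\alpha_1,\nu)-I(\alpha_2,\nu)-I(\psi\sharp\mu,\nu)-\tfrac12S(\Psi\sharp\mu)+\tfrac12\mu(x^2)-\Sigma(\mu),
\]
and let $\Ea=+\infty$ otherwise. The function $I$ is constructed in Proposition \ref{sph}. The following is the main result of \cite{GM} (Theorem 1.1, detailed there in Theorem 4.3 and Proposition 5.1).

\begin{theo}\label{main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item The free energy converges:
\[
\lim_{N\to\infty}\frac1{N^2}\log\frac{Z_N(\Phi)}{Z_N(0)}=-\min\Ea+\frac{S(\mu_A)+S(\mu_B)+r}2+\frac94 .
\]
Under the Gibbs measure of \eqref{Z}, $\hm_M$ satisfies a large deviation principle in the scale $N^2$, with good rate function $I_\Phi(\mu)=\min_\nu\Ea(\nu,\mu)-\min\Ea$.
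\item Every limit point of the law of $\hm_M$ is carried by the second components of the minimizers of $\Ea$. These minimizers are compactly supported and satisfy the equations of Proposition \ref{mini}.
\end{enumerate}
\end{theo}

The measure $\nu$ describes a Young shape $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$. To such a shape we attach its size $|\lambda|=\sum\lambda_i$, the distinct integers $l_i=\lambda_i+N-i$, the measure $\hm_\lambda=\hm_{l/N}$, the Schur polynomial $s_\lambda$, and
\[
d_\lambda=s_\lambda(1,\dots,1)=\prod_{i<j}\frac{l_i-l_j}{j-i},\qquad\chi_\lambda=s_\lambda/d_\lambda .
\]
The next statement contains Theorem 1.2 of \cite{GM}, which is the case $n=2$, $\theta=\gamma_1+\gamma_2$.

\begin{theo}\label{shapes}
Let $F$ be bounded and continuous on $\Pa(\R_+)$, let $c$ be continuous on $\R_+$ with $\liminf_{x\to\infty}c(x)/x>0$, and let $\theta,\gamma_1,\dots,\gamma_n\ge0$. For $j\le n$, let $X^j_N$ be $N\times N$ Hermitian matrices with spectra in $[\epsilon,1]$ and spectral measures converging to $\sigma_j$. Set
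\[
w_N(\lambda)=d_\lambda^{\,\theta}\,e^{N^2(F(\hm_\lambda)-\hm_\lambda(c))}\prod_j\chi_\lambda(X_N^j)^{\gamma_j},\qquad
\Pi^N=\sum_\lambda w_N(\lambda)\,\delta_{\hm_\lambda},
\]
\[
\Ha(\nu)=\nu(c)-F(\nu)-\frac\theta2\Big(\Sigma(\nu)+\frac32\Big)-\sum_j\gamma_j\Big(I(\log\sharp\sigma_j,\nu)+\frac12S(\sigma_j)\Big),
\]
with $\Ha(\nu)=+\infty$ unless $\nu\in\La$ and $\nu(c)<\infty$. Then $\Ha$ has compact level sets, and for closed $\mathcal C$ and open $\mathcal O$,
\[
\limsup_{N\to\infty} N^{-2}\log\Pi^N(\mathcal C)\le-\inf_{\mathcal C}\Ha,\qquad
\liminf_{N\to\infty} N^{-2}\log\Pi^N(\mathcal O)\ge-\inf_{\mathcal O}\Ha .
\]
\end{theo}

The constants $\frac94$ and $\frac32$ are missing from the arXiv version of \cite{GM}, whose numbering we follow. One sees that they are needed by taking all fixed matrices equal to the identity, and $\Phi$ a small constant or $c$ a large multiple of $x$. The equations for the minimizers also need corrections, which are explained in Remark \ref{compare}.

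The proof in \cite{GM} starts from \cite{GZ}. It then proves two large deviation principles with singular kernels, one for $\hm_\lambda$ and one for the pair $(\hm_\lambda,\hm_M)$. Its ingredients have since been streamlined or generalized: see \cite{GH} for the path large deviations, \cite{BGH} for $I$ on measures with one moment, and \cite{Fe,DD} for discrete gases. Bertucci, Lions and Souganidis \cite{BLS} announce an approach to the path large deviations through viscosity solutions. Our argument differs in three ways.
\begin{itemize}
\item Part 1 of Theorem \ref{main} needs only the existence of $I$. We get it from an inequality between two matrix sizes (Lemma \ref{couple}), with no path large deviations and no limiting equation.
\item The sum over shapes is done first, with $M$ fixed. It has no entropy in the scale $N^2$, and $\Sigma$ is continuous on the relevant measures. What remains is a bounded continuous perturbation of the Gaussian Unitary Ensemble (GUE).
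\item For part 2, one change of variables gives the Euler equation together with both boundary terms. Convexity then allows non-smooth perturbations, with no regularization of the flows.
\end{itemize}

The expansion in Section \ref{cha} is that of \cite{GM}. Lemma \ref{couple} combines the entropy method of F\"ollmer \cite{Fo} and Bou\'e--Dupuis \cite{BD} with the Wasserstein contraction of the Dyson flow, for which see \cite{BDLL,BLS}. We know of no earlier use of these to compare different sizes. Spreading discrete particles over lattice cells is a familiar device, see \cite{Jo,Fe}. The expression of the derivative of $I$ as a conditional expectation appears in \cite{BGH}.

Section \ref{sec3} constructs $I$ and proves Theorem \ref{shapes}. Section \ref{lap} proves part 1 of Theorem \ref{main}. Up to that point we use only classical identities, stochastic calculus and the large deviation principle for the GUE. Section \ref{secmin} proves part 2. There, like \cite{GM}, we quote the hydrodynamic formula for $I$.

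\section{The model as a sum over Young shapes}\label{cha}

We use three classical identities. The first two are Cauchy's formula, for matrices of spectral radius less than one after taking the tensor product, and Schur orthogonality:
\[
\det(1-B\otimes Y)^{-1}=\sum_\lambda s_\lambda(B)s_\lambda(Y),\qquad
\int\chi_\lambda(UXU^*A)\,dU=\chi_\lambda(X)\chi_\lambda(A).
\]
The third comes from comparing the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} with the determinantal formula for $s_\lambda$. If $X$ has eigenvalues $x_i>0$, it reads
\[
\log\chi_\lambda(X)=N^2J_N(\log x,l/N)+\sum_{i<j}k(x_i,x_j).
\]
Hence, uniformly in $\lambda$ and in $X$ with spectrum in $[\epsilon,1]$,
\begin{equation}\label{chi}
N^{-2}\log\chi_\lambda(X)=J_N(\log x,l/N)+\tfrac12S(\hm_X)+O(1/N).
\end{equation}

From now on $M$ is a GUE matrix, with density proportional to $e^{-\frac N2\tr M^2}$. Expand the determinant in \eqref{Z}; all terms are nonnegative. Then replace $M$ by $UMU^*$ and integrate over $U$. The part of $Z_N(\Phi)/Z_N(0)$ coming from $\{\hm_M\in\mathcal X\}$ becomes
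\begin{equation}\label{exp}
\E\big[1_{\hm_M\in\mathcal X}\,e^{N^2G_N(\Psi(M))}\big],\qquad\text{where}\quad
e^{N^2G_N(X)}=\sum_\lambda e^{-r|\lambda|}\,d_\lambda^2\,\chi_\lambda(A_N)\chi_\lambda(B_N)\chi_\lambda(X).
\end{equation}

\section{Large deviations for Young shapes}\label{sec3}

\subsection{The limit of the spherical integrals}

The quantity $J_N(a,b)=J_N(b,a)$ does not depend on the order of the coordinates, and the matrix $(|U_{ij}|^2)$ is doubly stochastic. Therefore
\begin{equation}\label{lip}
|J_N(a,b)-J_N(a,b')|\le\|a\|_\infty\,W(\hm_b,\hm_{b'}).
\end{equation}
The function $J_N(a,\cdot)$ vanishes at $0$ and is convex by H\"older's inequality. If $a\le0$, it is nonincreasing in each coordinate.

\begin{prop}\label{sph}
Let $R>0$, let $\alpha\in\Pa([-R,R])$, and let $\nu\in\Pa(\R)$ have a finite first moment. There is a number $I(\alpha,\nu)$ such that $J_N(a^N,b^N)\to I(\alpha,\nu)$ whenever $a^N\in[-R,R]^N$, $\hm_{a^N}\to\alpha$ and $W(\hm_{b^N},\nu)\to0$. Moreover:
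\begin{itemize}
\item[(a)] $I(\alpha,\cdot)$ is $R$-Lipschitz for $W$, and $I$ is symmetric on compactly supported measures;
\item[(b)] if $\supp\alpha\subset\R_-$, then $I(\alpha,\cdot)$ is nonincreasing for the stochastic order, and nonpositive on measures carried by $\R_+$;
\item[(c)] the map $Y\mapsto I(\alpha,\law Y)$ is convex on integrable random variables.
\end{itemize}
\end{prop}

We regard a vector of $\R^N$ as a function on $(0,1)$ that is constant on the intervals $(\frac{i-1}N,\frac iN)$. Let $\pi_N$ be the operator of averaging over these intervals, let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,1)$, and let $Q_\alpha$ be the quantile function of $\alpha$. For fixed $\nu$ and $K\ge0$, set
\[
\Lambda_N(\alpha,K)=\frac1{N^2}\log\E\exp\Big(-N^2K\,W\big(\hm_{\operatorname{diag}(\pi_NQ_\alpha)+M},\nu\big)\Big)\le0 .
\]

\begin{lem}\label{couple}
For every $N$,
\[
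\liminf_{n\to\infty}\Lambda_n(\alpha,K)\ge\Lambda_N(\alpha,K)-K\Big(\frac2N+\|Q_\alpha-\pi_NQ_\alpha\|^2\Big)^{1/2}.
\]
In particular, $\Lambda_N(\alpha,K)$ has a finite limit $\Lambda(\alpha,K)$.
\end{lem}

\begin{proof}
Adding $\eta s$ to $Q_\alpha(s)$ changes every $\Lambda_N$ by at most $K\eta$, so we may assume that $Q_\alpha$ is strictly increasing. The ordered eigenvalues of $\operatorname{diag}(\pi_NQ_\alpha)+M$ then have the law of $x_1$, where $x$ solves Dyson's equation
\[
dx_t=N^{-1/2}d\beta_t+f(x_t)\,dt,\qquad x_0=\pi_NQ_\alpha,\qquad f(x)(s)=\int_0^1\frac{ds'}{x(s)-x(s')} .
\]
Here $\beta$ is a standard Brownian motion in $\R^N$, and $1/0$ is read as $0$. The equation has a unique strong solution, whose coordinates never collide \cite[Section 4.3.1]{AGZ}.

Put $\phi(x)=-KW(\hm_x,\nu)$, and tilt the law of $\beta$ by the bounded density $e^{N^2(\phi(x_1)-\Lambda_N)}$. By F\"ollmer's theorem \cite{Fo,Le}, a law of finite entropy relative to Wiener measure is that of a Brownian motion plus an adapted drift $w$, and the entropy equals $\frac12\E\int_0^1|w_t|^2dt$. Write $w=\sqrt N\,v$. Under the tilted law, which we use from now on, $x$ solves Dyson's equation with the additional drift $v$, and
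\[
\Lambda_N=\E\Big[\phi(x_1)-\frac12\int_0^1\|v_t\|^2dt\Big].
\]
Let $y$ solve Dyson's equation with $n$ particles, started at $\pi_nQ_\alpha$, with an independent noise and the additional drift $\pi_nv$. Given the first system, this drift is deterministic. The Cameron--Martin formula and Jensen's inequality thus give
\[
\Lambda_n\ge\E\Big[\phi(y_1)-\frac12\int_0^1\|\pi_nv_t\|^2dt\Big]\ge\Lambda_N-K\,\E\|x_1-y_1\| .
\]

We estimate the last term by It\^o's formula for $\|x_t-y_t\|^2$. With $X=x(s)-x(s')$ and $Y=y(s)-y(s')$, symmetrization gives
\[
2\langle x-y,f(x)-f(y)\rangle=\iint(X-Y)\Big(\frac1X-\frac1Y\Big)\,ds\,ds'\le\frac1N+\frac1n .
\]
Indeed, $XY\ge0$ since both systems are ordered. So the integrand is nonpositive unless exactly one of $X,Y$ vanishes, in which case it equals $1$. The sets $\{X=0\}$ and $\{Y=0\}$ have measures $1/N$ and $1/n$.

The two noises contribute another $\frac1N+\frac1n$. Since $y=\pi_ny$, the additional drifts contribute $2\langle x-y,v-\pi_nv\rangle=2\langle x-\pi_nx,v\rangle$. By localization and Fatou's lemma,
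\[
\E\|x_1-y_1\|^2\le\|\pi_NQ_\alpha-\pi_nQ_\alpha\|^2+\frac2N+\frac2n+2\,\E\int_0^1\|x_t-\pi_nx_t\|\,\|v_t\|\,dt .
\]
The process $\|x_t\|^2$ has drift $1+2\langle x_t,v_t\rangle$, so $\E\int_0^1\|x_t\|^2dt<\infty$ by Gronwall's lemma. The last term therefore tends to $0$ as $n\to\infty$, by dominated convergence. This proves the inequality. Taking the upper limit in $N$ gives the convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sph}]
First take $a=\pi_NQ_\alpha$ and $b=\pi_NQ_\nu$, so that $\eta_N=W(\hm_b,\nu)\to0$. Translating the Gaussian matrix and using its unitary invariance, we get
\[
e^{N^2\Lambda_N(\alpha,K)}=\E\exp N^2\Big(J_N(a,\operatorname{spec}M)-KW(\hm_M,\nu)-\tfrac12\|a\|^2\Big).
\]
By \eqref{lip}, $J_N(a,\operatorname{spec}M)$ differs from $J_N(a,b)$ by at most $RW(\hm_M,\nu)+R\eta_N$. So, for $K\ge R$,
\[
\Lambda_N(\delta_0,K+R)-R\eta_N\le\Lambda_N(\alpha,K)+\tfrac12\|a\|^2-J_N(a,b)\le\Lambda_N(\delta_0,K-R)+R\eta_N .
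\]
Hence $\omega=\limsup J_N(a,b)-\liminf J_N(a,b)$ is at most $\Lambda(\delta_0,K-R)-\Lambda(\delta_0,K+R)$. Summing over $K=R,3R,\dots,(2j-1)R$ gives $j\omega\le-\Lambda(\delta_0,2jR)$.

For fixed $N$, the spectrum of $M$ lies in any given neighbourhood of $b$ with positive probability. Thus $\liminf_{K\to\infty}\Lambda_N(\delta_0,K)/K\ge-\eta_N$, and Lemma \ref{couple} gives
\[
\liminf_{K\to\infty}\Lambda(\delta_0,K)/K\ge-\eta_N-\sqrt{2/N}.
\]
Since $N$ is arbitrary, $\omega=0$. This defines $I(\alpha,\nu)$.

For general sequences, \eqref{lip} allows us to replace $b$ by $b^N$. To replace $a$ by $a^N$, clip $b$ to $[-L,L]$ and use \eqref{lip} in each variable. The error is at most $L\,W(\hm_a,\hm_{a^N})+2R\,\hm_b((|x|-L)_+)$, which vanishes as $N\to\infty$ and then $L\to\infty$. Finally, (a)--(c) follow from the same properties of $J_N$, applied to vectors of independent samples.
\end{proof}

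\subsection{Measures with density at most one}

For a shape $\lambda$, let $\nu_\lambda\in\La$ be Lebesgue measure on $\bigcup_i[l_i/N,(l_i+1)/N]$. Then $W(\nu_\lambda,\hm_\lambda)=1/(2N)$.

\begin{lem}\label{L}
\begin{itemize}
\item[(a)] For $\nu\in\La$ with finite mean and $z\ge0$, we have $-2\le P_\nu(z)\le\log(z+\nu(x))$, and hence $\Sigma(\nu)\le\log(2\nu(x))$. The set $\{\nu\in\La:\nu(x)\le L\}$ is compact, and $\Sigma$ is continuous on it.
\item[(b)] Uniformly in $\lambda$, $N^{-2}\log d_\lambda=\frac12\big(\Sigma(\nu_\lambda)+\frac32\big)+O(1/N)$.
\item[(c)] Let $\nu\in\La$ and $R\ge2$. The mass of $(R,\infty)$ can be moved into $[0,2]$ so that the resulting measure $\nu^R$ lies in $\La$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The lower bound is $\int_{-1}^1\log|t|\,dt$, and the upper bounds are Jensen's inequality. The set is tight and closed. On it, $\log|x-y|$ is uniformly integrable for $\nu\otimes\nu$: near the diagonal by the bound on the density, and at infinity by the bound on the mean.

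(b) Let $\zeta$ be the difference of two independent uniform variables on $[0,1]$. Then
\[
N^2\Sigma(\nu_\lambda)=\sum_{i,j}\E\log\frac{|l_i-l_j+\zeta|}N .
\]
By the symmetry of $\zeta$, $\E\log|m+\zeta|=\log|m|+O(m^{-2})$ for nonzero integers $m$. As the $l_i$ are distinct integers, these errors add up to $O(N)$. Now subtract the same formula for the empty shape, for which $\Sigma=-\frac32$.

(c) If $\rho$ is the density of $\nu$, then $\int_0^2(1-\rho)\,dx\ge1$. Spread the removed mass over $[0,2]$ proportionally to $1-\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{shapes}}

Put $\Ha_N(\lambda)=-N^{-2}\log w_N(\lambda)$, and let $a^j\le0$ be the vector of eigenvalues of $\log X_N^j$. By \eqref{chi} and Lemma \ref{L}(b), uniformly in $\lambda$,
\[
\Ha_N(\lambda)=\hm_\lambda(c)-F(\hm_\lambda)-\frac\theta2\Big(\Sigma(\nu_\lambda)+\frac32\Big)-\sum_j\gamma_j\Big(J_N(a^j,l/N)+\frac12S(\sigma_j)\Big)+o(1).
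\]
We need three facts about this expression.

\emph{Coercivity.} The terms $J_N$ are nonpositive, $\Sigma$ grows at most logarithmically in the mean, and $c$ grows at least linearly. So there are $\delta,C>0$ with
\begin{equation}\label{coer}
\Ha_N(\lambda)\ge\delta\,\hm_\lambda(x)-C\ge\delta|\lambda|/N^2-C,\qquad\Ha(\nu)\ge\delta\,\nu(x)-C .
\end{equation}

\emph{Lower limit: if $\hm_\lambda\to\nu$ along a subsequence of sizes, then $\liminf\Ha_N(\lambda)\ge\Ha(\nu)$.} We may assume that $\Ha_N(\lambda)$ is bounded above, so that the means are bounded. By Lemma \ref{L}(a), $\nu\in\La$, $\nu(x)<\infty$ and $\Sigma(\nu_\lambda)\to\Sigma(\nu)$. Also $\nu(c)\le\liminf\hm_\lambda(c)$, because $c$ is continuous and bounded below. Finally,
\[
J_N(a^j,l/N)\le J_N\big(a^j,(l/N)\wedge R\big)\longrightarrow I\big(\log\sharp\sigma_j,(x\wedge R)\sharp\nu\big),
\]
and the limit tends to $I(\log\sharp\sigma_j,\nu)$ as $R\to\infty$. The same argument shows that $\Ha$ is lower semicontinuous. By \eqref{coer}, its level sets are compact.

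\emph{Approximation: if $\nu\in\La$ has compact support, there are shapes with $\hm_\lambda\to\nu$ and $\Ha_N(\lambda)\to\Ha(\nu)$.} Take $l_{N+1-i}=\lfloor NQ_\nu((i-\frac12)/N)\rfloor$. These nonnegative integers are distinct, because $Q_\nu(t)-Q_\nu(s)\ge t-s$ for $s<t$. The supports stay bounded, so every term of $\Ha_N$ converges.

Now let $\nu\in\mathcal O$ with $\Ha(\nu)<\infty$. As $R\to\infty$, we have $W(\nu^R,\nu)\to0$ and $\nu^R(c)\to\nu(c)$, hence $\Ha(\nu^R)\to\Ha(\nu)$. Keeping in $\Pi^N(\mathcal O)$ only the shape that approximates $\nu^R$ proves the lower bound.

For the upper bound, \eqref{coer} shows that the shapes with $|\lambda|>LN^2$ have total weight at most
\[
e^{(C-\delta L/2)N^2}\sum_\lambda e^{-\delta|\lambda|/2}\le e^{(C-\delta L/2)N^2}(1-e^{-\delta/2})^{-N}.
\]
There are at most $(LN^2+1)^N=e^{o(N^2)}$ other shapes. Among those with $\hm_\lambda\in\mathcal C$, choose one of largest weight. The chosen measures are tight and their limit points lie in $\mathcal C$. The lower limit property then gives
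\[
\limsup N^{-2}\log\Pi^N(\mathcal C)\le\max\big(-\inf\nolimits_{\mathcal C}\Ha,\;C-\delta L/2\big).
\]
Let $L\to\infty$.\qed

\section{Laplace's method for the matrix integral}\label{lap}

We prove part 1 of Theorem \ref{main}. Let $X_N$ have spectrum in $[\epsilon,1]$, with $\hm_{X_N}\to\sigma$. Since $|\lambda|=N^2\hm_\lambda(x)-N(N-1)/2$, the sum in \eqref{exp} is $e^{rN(N-1)/2}$ times the total mass of a measure $\Pi^N$. This measure has $\theta=2$, $F=0$, $c(x)=rx$, and three matrices $A_N,B_N,X_N$ with exponents one. By Theorem \ref{shapes}, $G_N(X_N)$ converges to
\begin{multline*}
G(\sigma)=-\min_{\nu\in\La,\ \nu(x)<\infty}\big\{r\nu(x)-\Sigma(\nu)-I(\alpha_1,\nu)-I(\alpha_2,\nu)-I(\log\sharp\sigma,\nu)\big\}\\
+\tfrac12\big(S(\mu_A)+S(\mu_B)+S(\sigma)+r+3\big).
\end{multline*}
This holds for every such sequence, and every point of the compact space $\Pa([\epsilon,1])$ is the limit of one. A diagonal argument shows that $G$ is continuous, and compactness then gives $\sup_X|G_N(X)-G(\hm_X)|\to0$.

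Thus, up to a uniform factor $e^{o(N^2)}$, the weight in \eqref{exp} is the exponential of $N^2G(\Psi\sharp\hm_M)$, and $\mu\mapsto G(\Psi\sharp\mu)$ is bounded and continuous on $\Pa(\R)$. Under the GUE, $\hm_M$ satisfies a large deviation principle in the scale $N^2$ with good rate function $\frac12\mu(x^2)-\Sigma(\mu)-\frac34$ \cite{BG}. Moreover,
\[
\tfrac12\mu(x^2)-\Sigma(\mu)-\tfrac34-G(\Psi\sharp\mu)=\min_\nu\Ea(\nu,\mu)-\frac{S(\mu_A)+S(\mu_B)+r}2-\frac94 .
\]
Varadhan's lemma \cite[Section 4.3]{DZ} gives both the limit of the free energy and the large deviation principle for the tilted law.\qed

\medskip
Since $I_\Phi$ is a good rate function, $\Ea$ attains its minimum and the law of $\hm_M$ concentrates on the compact set $\{I_\Phi=0\}$. This is the first assertion of part 2.

\section{The minimizers}\label{secmin}

For compactly supported $\mu$ and Lipschitz $\xi$ (smooth if $\mu$ has atoms), let
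\[
D_\mu(\xi)=\iint\frac{\xi(x)-\xi(y)}{x-y}\,d\mu(x)\,d\mu(y).
\]
If $\mu$ has a bounded density, its Hilbert transform $H\mu=P_\mu'$ lies in $L^2(dx)$, and $\mu(\xi H\mu)=\frac12D_\mu(\xi)$. For other $\mu$, we take this identity as the meaning of $H\mu$.

A \emph{flow} from $\alpha$ to $\nu$ is a weakly continuous path of probability densities $(\rho_t)_{0<t<1}$, with limits $\alpha$ at $0$ and $\nu$ at $1$, together with a velocity $u$ such that $\partial_t\rho+\partial_x(\rho u)=0$. Its momentum is $m_t(\xi)=\int\xi\rho_tu_t\,dx$. It has boundary velocities $u_0,u_1$ if, for all smooth $\xi$, $m_t(\xi)$ tends to $\alpha(\xi u_0)$ at $0$ and to $\nu(\xi u_1)$ at $1$. We call it an \emph{Euler flow} if $\Omega=\{\rho>0\}$ is bounded, $(\rho,u)$ is smooth in the interior of $\Omega$, and
\begin{equation}\label{euler}
\partial_t(\rho u)+\partial_x\Big(\rho u^2-\frac{\pi^2}3\rho^3\Big)=0
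\end{equation}
in the sense of distributions on $\R\times(0,1)$.

\begin{prop}\label{mini}
Assume Hypothesis \ref{hyp}. Let $(\bar\nu,\bar\mu)$ minimize $\Ea$, let $\bar\rho$ be the density of $\bar\nu$, and put $\alpha_3=\psi\sharp\bar\mu$.
\begin{enumerate}
\item We have $\supp\bar\nu\subset[0,R]$ and $\supp\bar\mu\subset[-R,R]$, with $R$ independent of the minimizer.
\item For $i=1,2,3$ there is an Euler flow $(\rho^i,u^i)$ from $\alpha_i$ to $\bar\nu$ with the following property. Set
\[
g=3x-r-H\bar\nu-\sum_iu_1^i,\qquad\Gamma(x)=\int_x^\infty g\,d\bar\nu .
\]
Then $\Gamma\le0$ on $\R_+$, and $\Gamma=0$ almost everywhere on $\R_+\cap\{\bar\rho<1\}$. In particular,
\begin{equation}\label{bc1}
u_1^1+u_1^2+u_1^3=3x-r-H\bar\nu\qquad\text{almost everywhere on }\{0<\bar\rho<1\}.
\end{equation}
\item There is a convex Lipschitz function $h$ such that, for all $x\in\R$,
\begin{equation}\label{bc0}
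V(x):=\frac{x^2}2-2P_{\bar\mu}(x)-\int k(\Psi(x),\Psi(y))\,d\bar\mu(y)\ \ge\ h(\psi(x)),
\end{equation}
with equality on $\supp\bar\mu$. Moreover $u_0^3=q-x+H\alpha_3$, where $q(y)$ is a subgradient of $h$ at $y$ for $\alpha_3$-almost every $y$.
\end{enumerate}
\end{prop}

\begin{rmk}\label{compare}
Proposition 5.1 of \cite{GM} assumes that $\Sigma(\alpha_1)$ and $\Sigma(\alpha_2)$ are finite. For the support of $\bar\mu$, it also imposes a condition on $\Phi$ at infinity. Neither is needed here. Its three boundary equations compare with ours as follows.

(i) Equation \eqref{bc1} is the first of them, with the coefficient of $x^2$ found in the proof in \cite{GM}. It is asserted there on the whole interior of $\{\bar\rho>0\}$, but the restriction $\bar\rho<1$ is necessary. Indeed, we shall see that $\Gamma(0)\le-r$. If $x_0>0$ is the first zero of $\Gamma$, then $\bar\rho=1$ on $(0,x_0)$ and $\int_0^{x_0}g\,dx\ne0$.

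(ii) The second says that $x^2/2-2P_{\bar\mu}$ is constant on the part of $\supp\bar\mu$ outside the range of $\psi$. Read literally, this would impose the equation of the semicircle law on $(0,\infty)$ whatever $\Phi$ is. It is derived from perturbations that leave $\alpha_3$ unchanged, and these show that on $\supp\bar\mu$ the function $x^2/2-2P_{\bar\mu}(x)$ depends only on $\Psi(x)$. We prove it in this form only. It is contained in \eqref{bc0}.

(iii) If $\psi$ is one to one, then \eqref{bc0} gives, for $y\in\supp\alpha_3$,
\[
-\frac{y^2}2+\frac{\psi^{-1}(y)^2}2-2P_{\bar\mu}(\psi^{-1}(y))+\int\log|e^y-\Psi|\,d\bar\mu=h(y)-\frac{y^2}2+P_{\alpha_3}(y).
\]
The derivative of the right side is $h'-y+H\alpha_3=u_0^3$. This is the third equation.
\end{rmk}

\subsection{Boundary velocities as subgradients}

The action of a flow is $\Aa=\frac12\int_0^1\!\int(\rho u^2+\frac{\pi^2}3\rho^3)\,dx\,dt$. We quote the following result on $I$ from \cite[Theorem 1.1]{GZ} and \cite[Theorem 2.1, Property 2.2, Theorem 2.6, Corollary 2.7]{G}; see also \cite{MM}.

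\begin{theo}[Guionnet--Zeitouni, Guionnet]\label{quoted}
If $\alpha,\nu$ are compactly supported and $\Sigma(\alpha),\Sigma(\nu)$ are finite, then
\begin{equation}\label{mat}
I(\alpha,\nu)=-\min\Aa-\tfrac12\big(\Sigma(\alpha)+\Sigma(\nu)\big)+\tfrac12\big(\alpha(x^2)+\nu(x^2)\big)-\tfrac34,
\end{equation}
where the minimum is over flows from $\alpha$ to $\nu$. The minimizer is unique, is smooth in the interior of $\Omega$, and satisfies $\rho_t\le(t(1-t))^{-1/2}$. It is a free Brownian bridge: in a tracial noncommutative probability space with trace $\tau$, $\rho_t$ is the law of
\[
X_t=(1-t)X_0+tX_1+\sqrt{t(1-t)}\,\mathsf s,
\]
where $X_0,X_1$ have laws $\alpha,\nu$ and $\mathsf s$ is a standard semicircular variable free from $(X_0,X_1)$.
\end{theo}

\begin{lem}\label{slope}
Let $\alpha\in\Pa(\R_-)$ and $\nu\in\La$ be compactly supported. There are an Euler flow from $\alpha$ to $\nu$ and bounded functions $p\le0$ and $0\le q\le\max\supp\nu$ such that
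\begin{equation}\label{vel}
u_0=q-x+H\alpha,\qquad u_1=x-p-H\nu,
\end{equation}
and such that, for bounded random variables $Y,Y'$,
\begin{align}
I(\alpha,\law Y')&\ge I(\alpha,\nu)+\E[p(Y)(Y'-Y)]\qquad\text{if }\law Y=\nu,\label{sp}\\
I(\law Y',\nu)&\ge I(\alpha,\nu)+\E[q(Y)(Y'-Y)]\qquad\text{if }\law Y=\alpha.\label{sq}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\Sigma(\alpha)$ is finite, and take the optimal flow. By the continuity equation, $m_t(f')=\frac d{dt}\tau(f(X_t))$. The free integration by parts formula $\tau(\xi(X_t)\mathsf s)=\sqrt{t(1-t)}\,D_{\rho_t}(\xi)$ then gives
\begin{equation}\label{mom}
m_t(\xi)=\tau\big(\xi(X_t)(X_1-X_0)\big)+\big(\tfrac12-t\big)D_{\rho_t}(\xi).
\end{equation}
This is continuous on $[0,1]$. It yields \eqref{vel} with the conditional expectations $q(X_0)=\tau(X_1|X_0)$ and $p(X_1)=\tau(X_0|X_1)$, which have the stated bounds.

Let $\xi(x,t)$ be smooth and compactly supported in $\R\times[0,1]$, and push $\rho_t$ forward by $x\mapsto x+\eta\xi(x,t)$, with $\eta$ small. At the image of $x$, the new flow has density $\rho/(1+\eta\partial_x\xi)$ and velocity $u+\eta(\partial_t\xi+u\partial_x\xi)$. Its action is therefore $\Aa+\eta\Aa'(\xi)+O(\eta^2)$, where
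\[
\Aa'(\xi)=\int_0^1\!\!\int\Big[\rho u\,\partial_t\xi+\Big(\rho u^2-\frac{\pi^2}3\rho^3\Big)\partial_x\xi\Big]\,dx\,dt .
\]
By minimality, $\Aa'(\xi)=0$ when $\xi$ vanishes at $t=0$ and $t=1$. This is \eqref{euler}. Cutting off in time and using the continuity of $m_t$, we get $\Aa'(\xi)=m_1(\xi(\cdot,1))-m_0(\xi(\cdot,0))$ for all $\xi$.

Take $\xi(\cdot,0)=0$, write $\xi$ for $\xi(\cdot,1)$, and use the new flow as a competitor in \eqref{mat}:
\begin{align*}
I\big(\alpha,(x+\eta\xi)\sharp\nu\big)-I(\alpha,\nu)&\ge\eta\big(-m_1(\xi)-\tfrac12D_\nu(\xi)+\nu(x\xi)\big)-O(\eta^2)\\
&=\eta\,\nu(p\xi)-O(\eta^2).
\end{align*}
The left side is convex in $\eta\in\R$, by Proposition \ref{sph}(c), and vanishes at $0$. So it is at least $\nu(p\xi)$ at $\eta=1$. This is \eqref{sp} for $Y'=Y+\xi(Y)$ with $\xi$ smooth. By the Lipschitz bound, it extends to bounded measurable $\xi$.

For general $Y'$, take copies of $Y'$ that are conditionally independent given $Y$. Their averages converge in $L^1$ to $\E[Y'|Y]$, so convexity gives $I(\alpha,\law Y')\ge I(\alpha,\law\E[Y'|Y])$. This proves \eqref{sp}. The proof of \eqref{sq} is the same, with $\xi(\cdot,1)=0$.

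If $\Sigma(\alpha)=-\infty$, apply the above to the convolution of $\alpha$ with the uniform law on $[-1/n,0]$. Along a subsequence, the joint moments of $(X_0,X_1)$ converge. The limiting bridge is a flow from $\alpha$ to $\nu$ with bounded $\Omega$, and it satisfies \eqref{mom}, hence \eqref{vel}. The inequalities \eqref{sp} and \eqref{sq} for $Y'=Y+\xi(Y)$ with $\xi$ smooth pass to the limit, and extend as before.

It remains to check that the limit is an Euler flow. Fix $s\in(0,1)$. The approximating flows $\rho^n$ are optimal on $[s,1]$. The scaling $(x,t)\mapsto(\sqrt Tx,Tt)$ preserves the action, so Theorem \ref{quoted} applies on this interval. The densities $\rho^n_s$ are uniformly bounded, so $\Sigma(\rho_s^n)\to\Sigma(\rho_s)$, and the minimal actions on $[s,1]$ converge by \eqref{mat}. The action is convex and weakly lower semicontinuous in $(\rho,\rho u)$. Hence the limit is optimal on $[s,1]$, and so is an Euler flow there. As $s$ is arbitrary, the proof is complete.
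\end{proof}

\subsection{Proof of Proposition \ref{mini}}

The terms $-I$ in $\Ea$ are nonnegative, $S$ is bounded, and $\Sigma(\mu)\le\log(2\mu(|x|))$ for any $\mu$ with a first moment. So $\bar\nu(x)$, $\bar\mu(x^2)$ and $|\Sigma(\bar\mu)|$ are bounded by a constant $C$ that does not depend on the minimizer.

\medskip\noindent\emph{The support of $\bar\nu$.} Write $\bar\nu^R=\bar\nu-\sigma+\sigma'$ as in Lemma \ref{L}(c). Here $\sigma$ is the restriction of $\bar\nu$ to $(R,\infty)$, and $\sigma'$ is a measure on $[0,2]$ of the same mass. Mass moves to the left, so the three terms $I$ do not decrease. Minimality therefore gives
\[
\sigma(f)\le\sigma'(f),\qquad f=rx-P_{\bar\nu}-P_{\bar\nu^R}.
\]
By Lemma \ref{L}(a), $f\le2r+4$ on $[0,2]$, and $f\ge rx-2\log(x+C)$ on $\R_+$. Hence $\sigma=0$ once $R$ exceeds a bound depending only on $r$ and $C$.

We can now apply Lemma \ref{slope} to the three pairs $(\alpha_i,\bar\nu)$. Let $p_1,p_2,p_3$ be the resulting functions $p$, and let $q$ be the function $q$ of the third pair. By \eqref{vel},
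\[
g=2H\bar\nu+p_1+p_2+p_3-r .
\]
Since $\bar\nu(H\bar\nu)=0$ and $p_i\le0$, we have $\Gamma(0)\le-r$, as claimed in Remark \ref{compare}.

\medskip\noindent\emph{The equation for $\bar\nu$.} Let $\xi$ be Lipschitz on $\R_+$, with $\xi(0)=0$ and $\xi'\ge\bar\rho-1$. For $0<\eta\le\frac12$, the map $T=x+\eta\xi$ has derivative at least $\max(\bar\rho,\frac12)$, so $T\sharp\bar\nu\in\La$. We have $\Sigma(T\sharp\bar\nu)=\Sigma(\bar\nu)+\eta D_{\bar\nu}(\xi)+O(\eta^2)$. With \eqref{sp}, this gives
\[
0\le\Ea(T\sharp\bar\nu,\bar\mu)-\Ea(\bar\nu,\bar\mu)\le-\eta\,\bar\nu(\xi g)+O(\eta^2).
\]
Thus $\int_0^\infty\xi'\,\Gamma\,dx=\bar\nu(\xi g)\le0$. Taking for $\xi'$ the indicator function of an interval shows that $\Gamma\le0$. Taking $\xi'=\bar\rho-1$ then shows that $(1-\bar\rho)\Gamma=0$ almost everywhere. Finally, $\Gamma'=-g\bar\rho$ vanishes almost everywhere on $\{\Gamma=0\}$, which gives \eqref{bc1}.

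\medskip\noindent\emph{The support and the equation for $\bar\mu$.} Let $\kappa=\bar\mu(\cdot\,|E)$, where $\bar\mu(E)>0$. Let $\kappa'$ be either $\bar\mu$ or the uniform law on an interval with rational endpoints. For $0<\eta\le\bar\mu(E)$, set $\mu_\eta=\bar\mu+\eta(\kappa'-\kappa)$.

A sample of $\bar\mu$ becomes a sample of $\mu_\eta$ if, whenever it falls in $E$, we replace it with probability $\eta/\bar\mu(E)$ by an independent sample of $\kappa'$. Apply \eqref{sq} to the images of these two variables under $\psi$. The other terms of $\Ea(\bar\nu,\mu_\eta)$ form a quadratic polynomial in $\eta$, with derivative $\kappa'(V)-\kappa(V)$ at $0$. Minimality thus gives
\[
\kappa'(V)\ge\int\ell_x\big(\kappa'(\psi)\big)\,d\kappa(x),\qquad\text{where}\quad\ell_x(y)=V(x)+q(\psi(x))\,(y-\psi(x)).
\]
The set $E$ is arbitrary, and there are countably many $\kappa'$. So there is a set $E_0$ of full $\bar\mu$-measure on which $V$ is finite and such that
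\begin{equation}\label{exch}
\kappa'(V)\ge\ell_x\big(\kappa'(\psi)\big)\qquad\text{for all $x\in E_0$ and all }\kappa' .
\end{equation}

Take $\kappa'=\bar\mu$. Since $q$, $\psi$ and $\bar\mu(V)$ are bounded independently of the minimizer, $V$ is bounded above on $E_0$ in the same sense. But $V(x)\ge x^2/2-2\log(|x|+C')-C'$ for a constant $C'$. This bounds the support of $\bar\mu$.

Now let the interval shrink to an arbitrary point $z$ that it contains. The mean of $\log|\cdot-y|$ over such an interval is at least $\log|z-y|-3$. So Fatou's lemma gives $\limsup\kappa'(V)\le V(z)$, and \eqref{exch} yields $V(z)\ge\ell_x(\psi(z))$ for all $x\in E_0$.

Set $h=\sup_{x\in E_0}\ell_x$. This is a supremum of affine functions with slopes in $[0,R]$, and $h\circ\psi\le V$. Hence $h$ is finite, convex and Lipschitz. For $x\in E_0$,
\[
V(x)=\ell_x(\psi(x))\le h(\psi(x))\le V(x).
\]
So $V=h\circ\psi$ on $E_0$, and $q(\psi(x))$ is a subgradient of $h$ at $\psi(x)$. Since $V$ is lower semicontinuous and $h\circ\psi$ is continuous, the equality extends to $\supp\bar\mu$. The formula for $u_0^3$ is \eqref{vel}. This proves Proposition \ref{mini} and completes the proof of Theorem \ref{main}.\qed

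\section{Concluding remarks}

The lower bound $\epsilon$ in Hypothesis \ref{hyp} is not needed for the convergence of the free energy. If $A_N$, $B_N$ and $\Phi$ are only nonnegative, replace each of them by its maximum with a small $\epsilon$. The logarithm of the interaction in \eqref{Z} is
\[
\sum_{j\ge1}\frac1j\tr(B_N^j)\tr\big((\Phi(M)A_N)^j\big),
\]
and it changes by at most $3\epsilon N^2/(1-\|\Phi\|_\infty)$, uniformly in $M$. The normalized free energies are therefore uniform limits of convergent sequences.

Lemma \ref{couple} shows that $I$ exists but does not compute it, which is why Theorem \ref{quoted} enters when the minimizers are described by flows. As in \cite{GM}, we do not know whether the minimizer is unique. The method also depends on the positivity of the expansion \eqref{exp}, and says nothing about models whose character expansion has signs.

\begin{thebibliography}{99}
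\bibitem{AGZ} G. Anderson, A. Guionnet, O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{BGH} S. Belinschi, A. Guionnet, J. Huang, Large deviation principles via spherical integrals, \emph{Probab. Math. Phys.} 3 (2022); arXiv:2004.07117.
\bibitem{BG} G. Ben Arous, A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, \emph{Probab. Theory Related Fields} 108 (1997), 517--542.
\bibitem{BDLL} C. Bertucci, M. Debbah, J.-M. Lasry, P.-L. Lions, A spectral dominance approach to large random matrices, \emph{J. Math. Pures Appl.} 164 (2022); arXiv:2105.08983.
\bibitem{BLS} C. Bertucci, P.-L. Lions, P. E. Souganidis, Optimal control of the Dyson equation, arXiv:2610.06460.
\bibitem{BD} M. Bou\'e, P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.
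\bibitem{DD} S. Das, E. Dimitrov, Large deviations for discrete $\beta$-ensembles, arXiv:2103.15227.
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{Fe} D. F\'eral, On large deviations for the spectral measure of discrete Coulomb gas, \emph{Lecture Notes in Math.} 1934 (2008), 19--49.
\bibitem{Fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, \emph{Lecture Notes in Control and Inform. Sci.} 69 (1985), 156--163.
\bibitem{G} A. Guionnet, First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models, \emph{Comm. Math. Phys.} 244 (2004), 527--569; numbering as in arXiv:math/0211131.
\bibitem{GH} A. Guionnet, J. Huang, Large deviations asymptotics of rectangular spherical integral, arXiv:2106.07146.
\bibitem{GM} A. Guionnet, M. Ma\"{\i}da, Character expansion method for the first order asymptotics of a matrix integral, \emph{Probab. Theory Related Fields} 132 (2005), 539--578; arXiv version of January 2004.
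\bibitem{GZ} A. Guionnet, O. Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002), 461--515; addendum, 216 (2004), 230--241.
\bibitem{IZ} C. Itzykson, J.-B. Zuber, The planar approximation II, \emph{J. Math. Phys.} 21 (1980), 411--421.
\bibitem{Jo} K. Johansson, Shape fluctuations and random matrices, \emph{Comm. Math. Phys.} 209 (2000), 437--476.
\bibitem{KSW} V. Kazakov, M. Staudacher, T. Wynter, Character expansion methods for matrix models of dually weighted graphs, \emph{Comm. Math. Phys.} 177 (1996), 451--468.
\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.
\bibitem{MM} A. Maillard, J.-C. Mourrat, Efficient computation of the asymptotics of extensive-rank HCIZ integrals, arXiv:2609.07771.
\bibitem{Ma} A. Matytsin, On the large $N$ limit of the Itzykson--Zuber integral, \emph{Nuclear Phys. B} 411 (1994), 805--820.
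\end{thebibliography}

\end{document}
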